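\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Rep}{\mathbf{Rep}}
\newcommand{\Ka}{K^{\mathrm{alg}}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\HH}{\mathrm{HH}}
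\newcommand{\gr}{\mathrm{gr}}
\newcommand{\res}{\mathrm{res}}

\begin{document}
\title{The Freed--Hopkins--Teleman theorem for ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Freed, Hopkins and Teleman (early 2000s) identified the Verlinde ring of a simple, simply connected, compact Lie group $G$ with a twisted equivariant $K$-homology ring of $G$. Kriz and Lai (2013) and Aaserud and Evans (2018) approached the same ring through the $K$-theory of the braided C*-tensor category $\Rep_k(G)$. We prove that the two constructions give the same structured ring spectrum, for every $G$ and every level $k$, with no primes inverted. Specifically, the $K$-theory of $\Rep_k(G)$ is equivalent to the twisted $K$-homology of $G$ as an $E_1$-algebra over equivariant $K$-theory. Moreover, the Pontryagin product has exactly one $E_2$-refinement, namely the one induced by the braiding, and it has no $E_3$-refinement.

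As consequences, the completed $K$-theory of $\Rep_k(G)$ is the centre of the twisted group ring spectrum of $G$, and the determinants of the double braidings in $\Rep_k(G)$ can be read off from twisted $K$-homology. No representation theory of loop groups is used.
\end{abstract}

\tableofcontents

\section{Introduction}

We compare two ring spectra whose ring of components is a Verlinde ring. A ring spectrum holds much more information than its homotopy ring. An $E_1$-structure records a product together with all of its associativity homotopies, and an $E_2$-structure also records how the factors can be moved around each other in the plane. $K$-theory takes tensor categories to $E_1$-rings, braided tensor categories to $E_2$-rings and symmetric ones to $E_\infty$-rings. So the associator and the braiding, which are invisible in the fusion ring, both contribute to the $K$-theory spectrum.

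Let $G$ be a simple, connected, simply connected, compact Lie group with dual Coxeter number $h^\vee$, and let $k$ be a positive integer. Freed, Hopkins and Teleman \cite{FHT1} found a ring isomorphism
$$
\mathrm{Ver}_k(G)\cong {}^{\tau}K_0^G(G).
$$
The left hand side is the fusion ring of the braided C*-tensor category $\Rep_k(G)$. The right hand side is the $K$-homology of $G$, equivariant for conjugation and twisted at level $k+h^\vee$, with the Pontryagin product. It is $\pi_0$ of a spectrum $\bF={}^\tau K^G(G)$, which is an $E_1$-algebra over the $G$-equivariant $K$-theory $\bR$ of a point.

Motivated by this theorem, Aaserud and Evans \cite{AE} realized localizations of fusion rings as $K$-theory rings of AF-algebras, the product being induced by the braiding through a $*$-homomorphism of Erlijman and Wenzl \cite{EW}. Their stated aim was a $K$-theoretical account of the Verlinde ring, and ultimately of the category, that avoids the analysis of loop groups. Somewhat earlier, Kriz and Lai \cite{KL} had defined the $K$-theory realization of a modular functor. They raised the question whether the Freed--Hopkins--Teleman spectrum is the realization of the Wess--Zumino--Witten modular functor. As far as we know, the products coming from the category and from the group have so far been compared only on homotopy groups.

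We prove the following for all $G$ and $k$. Deforming $G$ to a quantum group gives a map of $E_2$-rings $\phi\colon\bR\to K(\Rep_k(G))$, and
$$
K(\Rep_k(G))\simeq {}^\tau K^G(G)
$$
as $E_1$-algebras over $\bR$ (Theorem \ref{thm:E1}). Conversely, every $E_2$-ring under $\bR$ that refines the Pontryagin product is equivalent to $K(\Rep_k(G))$ with the $E_2$-structure given by the braiding, and no $E_3$-ring under $\bR$ refines it (Theorem \ref{thm:E2}). This answers the question of Kriz and Lai for the part of the modular functor that is parameterized by the little discs operad. We do not treat surfaces of higher genus.

These statements do not follow from the isomorphism of homotopy rings. Already for $G=\mathrm{SU}(2)$, the $\bR$-module $\bF$ carries infinitely many inequivalent $E_1$-structures with the same homotopy ring, by the work of Strickland \cite{Str} and Angeltveit \cite{An}. Our theorem also becomes false if the sign of the twist is changed (Remark \ref{rem:sign}). That such structures are governed by Hochschild cohomology, and that the centre depends on them, is known from \cite{An} and from Hopkins--Lurie \cite{HL}. Thom spectra of lattices, which we use as local models, are studied in \cite{HL}. The localization of twisted $K$-theory at points of the maximal torus goes back to \cite{FHT2}.

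The paper is organized as follows. Section \ref{sec:prelim} contains background on ring spectra, Verlinde rings and twisted $K$-homology. In section \ref{sec:construction}, we construct the map $\phi$.

In section \ref{sec:computations}, we compute both sides after tensoring with $\C$. At each point of the spectrum of the Verlinde algebra, both are described by one and the same quadratic form on the weight lattice. On the categorical side it arises from the Casimir operator, and on the topological side from the level in $H^4(BG)$.

In section \ref{sec:E1}, we show that the obstructions to an integral equivalence lie in torsion-free groups, so that they vanish by the preceding computation. In section \ref{sec:E2}, we use the Verlinde formula to determine the centre of $\bF$, and we extract the $E_2$-structure from it. Section \ref{sec:conclusion} lists some questions that remain open.

Finally, a word on notation. We write $\beta\in\pi_2KU$ for the Bott class, $E_\C$ for the complexification of a spectrum $E$, and $\bL=KU_\C=\C[\beta^{\pm1}]$. A spectrum is \emph{even} if its odd homotopy groups vanish. Maps between $KU$-algebras are always maps of $KU$-algebras.

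\section{Preliminaries}\label{sec:prelim}

\subsection{Ring spectra}\label{sub:rings}

We use the language of \cite{HA}. If $D$ is an $E_2$-ring then $\Mod(D)$ is a monoidal $\infty$-category, and an \emph{$E_1$-$D$-algebra} is an algebra in it. An $E_2$-map $f\colon D\to D'$ induces a monoidal functor $f_!=D'\otimes_D-$ with a lax monoidal right adjoint $f^*$. Hence $f_!$ and $f^*$ are also adjoint functors on $E_1$-algebras. In particular, $f^*D'$ is an $E_1$-$D$-algebra.

Let $D$ be an $E_\infty$-ring and $B$ an $E_1$-$D$-algebra. The \emph{centre} $Z_D(B)$, or topological Hochschild cohomology, is the endomorphism ring of the unit in the monoidal category of $B$-bimodules in $\Mod(D)$. Equivalently, it is the endomorphism ring of the identity functor of the $D$-linear category of $B$-modules. It is an $E_2$-$D$-algebra and comes with an $E_1$-map to $B$.

If $M$ is a lattice then $E_2$-maps from the group ring $KU[M]$ to an $E_2$-$KU$-algebra $D$ are the same as pointed maps $B^2M\to B^2GL_1(D)$. For an abelian group $A$, we identify $H^2(B^2M;A)$ with $\Hom(M,A)$ and $H^4(B^2M;A)$ with the group of quadratic forms $M\to A$. Line bundles give an infinite loop map $K(\Z,2)\to GL_1(KU)$. After passing to $\bL$, it extends to an infinite loop map
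\begin{equation}\label{eq:units}
\C^\times\times K(\C,2)\longrightarrow GL_1(\bL),
\end{equation}
in which $\C^\times$ and $\C$ are discrete. Thus a character $M\to\C^\times$ and a quadratic form $M\to\C$ together determine an $E_2$-map $KU[M]\to\bL$.

\subsection{Verlinde rings}\label{sub:verlinde}

Let $T$ be a maximal torus of $G$, of dimension $r$, with weight lattice $P$ and coroot lattice $\Lambda$. We normalize the invariant inner product so that long roots have squared length $2$, and use it to view $\Lambda$ as a sublattice of $P$. We write $\rho$ for the Weyl vector, $\Delta$ for the Weyl denominator and $\chi_\lambda$ for the irreducible characters. The representation ring $R(G)\subset\Z[P]$ is the polynomial ring on the fundamental characters $x_1,\ldots,x_r$.

Put $\ell=k+h^\vee$. Let $\Xi$ be a set of representatives for the Weyl group orbits of regular elements $t\in T$ that satisfy $t^{\ell\lambda}=1$ for all $\lambda\in\Lambda$. The \emph{fusion ideal} $J\subset R(G)$ consists of the virtual characters that vanish on $\Xi$, and
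$$
V=\mathrm{Ver}_k(G)=R(G)/J,\qquad V\otimes\C=\C^{\Xi}.
$$
The simple objects of $\Rep_k(G)$ form a $\Z$-basis of $V$. The functional $e_0$ that extracts the coefficient of the unit generates $\Hom(V,\Z)$ as a $V$-module, and the Verlinde formula gives
\begin{equation}\label{eq:verlinde}
e_0(x)=\sum_{t\in\Xi}\frac{|\Delta(t)|^2}{\ell^r\,[P:\Lambda]}\,x(t).
\end{equation}
For these facts, see e.g.\ \cite{BK}.

For $x=\sum a_\mu e^\mu\in\C[P]$, put $dx=\sum a_\mu e^\mu\otimes\mu$. The inner product then defines $(dx,dy)\in\C[P]$. If $\chi_\lambda\chi_\mu=\sum_\nu m_{\lambda\mu}^\nu\chi_\nu$ and $c_\lambda=(\lambda,\lambda+2\rho)$, then
\begin{equation}\label{eq:casimir}
2(d\chi_\lambda,d\chi_\mu)=\sum_\nu m_{\lambda\mu}^\nu\,(c_\nu-c_\lambda-c_\mu)\,\chi_\nu .
\end{equation}
Indeed, let $C\chi_\lambda=c_\lambda\chi_\lambda$ and $C_Te^\mu=(\mu,\mu)e^\mu$. The Weyl character formula says that $C=\Delta^{-1}(C_T-(\rho,\rho))\Delta$, so $C-C_T$ is a derivation. Hence $C(xy)-C(x)y-xC(y)$ is unchanged when $C$ is replaced by $C_T$, and this is (\ref{eq:casimir}).

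\subsection{Twisted equivariant $K$-homology}\label{sub:twisted}

Let $KU_G$ be genuine equivariant $K$-theory, with the $E_\infty$-structure induced by the tensor product of equivariant vector bundles (cf.\ Chapter 6 of \cite{Sch}). Denote its $H$-fixed points by $\bR_H$ and put $\bR=\bR_G$. Then $\bR$ is even, $\pi_0\bR=R(G)$ and $\bR_T=KU[P]$. For a $G$-space $X$, put $K^G(X)=(KU_G\wedge X_+)^G$. Mathew, Naumann and Noel \cite{MNN} proved that, since $\pi_1G$ is torsion-free, taking fixed points is a symmetric monoidal equivalence from $KU_G$-modules to $\bR$-modules. Hence $K^G$ takes products to tensor products over $\bR$, and $\bR_H\otimes_\bR K^G(X)\simeq K^H(X)$.

Let $G$ act by conjugation on itself, on $\Omega G$ and on the bar construction $BG$. The homotopy quotient of $BG$ is $B(G\rtimes G)\simeq BG\times BG$, and the base point gives the diagonal. Let $c\in H^4(BG;\Z)$ be the generator whose restriction to $BT=B^2\Lambda$ is the quadratic form $(\lambda,\lambda)/2$. Let $\eta=\pm1$ be a sign. The class $-\eta\ell\,(1\times c-c\times1)$ vanishes on the diagonal and defines a pointed $G$-map
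$$
BG\longrightarrow\Map(EG,K(\Z,4)).
$$
Looping once gives the twist at level $\pm\ell\in H^3_G(G;\Z)\cong\Z$, with its unique multiplicative structure. Looping twice gives an $E_2$-map from $\Omega G$ to $\Map(EG,K(\Z,2))$, the classifying space of equivariant line bundles. Put $\bA=K^G(\Omega G)$. This line bundle and the trivial one define two maps of $E_2$-$\bR$-algebras $\tau,\varepsilon\colon\bA\to\bR$. The \emph{twisted $K$-homology of $G$ with the Pontryagin product} is the $E_1$-$\bR$-algebra
\begin{equation}\label{eq:F}
\bF={}^\tau K^G(G)=\tau_!\varepsilon^*\bR=\bR\otimes_{\bA}\bR .
\end{equation}

\begin{remark}\label{rem:model}
Formula (\ref{eq:F}) is the usual description of twisted homology as a Thom spectrum, written as a bar construction for the path fibration of $G$. See section 2 of \cite{Do} for the non-equivariant version. Strictly speaking, it describes the twisted $K$-homology of the $G$-space $B\Omega G$. However, centralizers of elements of $G$ are connected, so $B\Omega G\to G$ is an equivalence on $H$-fixed points whenever $H$ is topologically cyclic. For all other $H$, the geometric fixed points of $KU_G$ vanish (cf.\ section 7.7 of \cite{tD}). Hence $B\Omega G\to G$ is an equivalence in both twisted and untwisted $K$-homology. In particular, $\varepsilon_!\varepsilon^*\bR=K^G(G)$.
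\end{remark}

We need only the topological half of the Freed--Hopkins--Teleman theorem \cite{FHT1}. A finite-dimensional proof can be found in \cite{Me}.

\begin{theorem}[Freed--Hopkins--Teleman]\label{thm:FHT}
The spectrum $\bF$ is even, and the unit $R(G)\to\pi_0\bF$ is surjective with kernel $J$.
\end{theorem}

Restricting $\tau$ to $\Omega T\simeq\Lambda$ and to $T$-equivariant $K$-theory gives an $E_2$-map $\tau_T\colon KU[\Lambda]\to\bR_T$. It is induced by an $E_2$-map from $\Lambda$ to $\Map(BT,K(\Z,2))=P\times K(\Z,2)$. On $BT\times BT$ our class is $-\eta\ell\,(c(x+y)-c(x))$, where $x$ belongs to the acting torus. The two components of this map are therefore
\begin{equation}\label{eq:tauT}
\text{the homomorphism }\lambda\mapsto\pm\ell\lambda\quad\text{and}\quad\text{the quadratic form }-\eta\ell\,(\lambda,\lambda)/2 .
\end{equation}

There are two generators of $H^3_G(G;\Z)$, and a braiding has a mirror image. Which sign goes with which braiding depends on orientation conventions. We fix $\eta$ in Proposition \ref{prop:category}.

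\section{Ring spectra from braided categories}\label{sec:construction}

\subsection{Construction and basic examples}

Let $\mathcal C$ be a semisimple C*-category. Its $K$-theory $K(\mathcal C)$ is obtained by group completing the topological groupoid of its objects under direct sum and inverting $\beta$. It is the free $KU$-module on the simple objects. The construction is lax symmetric monoidal \cite{GGN}, so a braided tensor product makes $K(\mathcal C)$ an $E_2$-$KU$-algebra. For instance, $K(\Rep(G))=\bR$ as $E_\infty$-rings. We put
$$
\bS=K(\Rep_k(G)).
$$

\begin{example}
Let $\pi$ be an object of $\mathcal C=\Rep_k(G)$ such that every simple object occurs in a power of $\sigma=\bar\pi\otimes\pi$. The AF-algebra $A(\mathcal C,\pi)$ of \cite{AE} is the inductive limit of the algebras $\End(\sigma^{\otimes n})$. Its $K$-theory spectrum is therefore $\bS[\sigma^{-1}]$, and the product on $K_0(A(\mathcal C,\pi))$ defined in \cite{AE} is the one induced by the $E_2$-structure. When $\sigma$ is a unit of $V$, as in section 5 of \cite{AE}, this spectrum is $\bS$ itself.
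\end{example}

We also use algebraic $K$-theory $\Ka$, which is lax symmetric monoidal as well \cite{BGT}. If $\mathcal C$ has a braided form $\mathcal C_0$ over $\Qb\subset\C$, then the natural $E_2$-map
\begin{equation}\label{eq:algtop}
\Ka(\mathcal C_0)\otimes_{\Ka(\Qb)}KU\longrightarrow K(\mathcal C)
\end{equation}
is an equivalence, as both sides are free on the simple objects.

\subsection{From quantum groups to a map of $E_2$-rings}\label{sub:phi}

Choose a positive integer $n$ such that $n(\mu,\nu)\in2\Z$ for all $\mu,\nu\in P$. Put $\mathcal O=\Qb[v^{\pm1}]$ and $q=v^n$. Let $\mathcal W$ be the exact category of modules over Lusztig's quantum group over $\mathcal O$ that have a finite filtration by Weyl modules $W(\lambda)$. It is closed under tensor products and is braided (cf.\ Chapters 27 and 32 of \cite{Lu}, and \cite{Ka}). Over the fraction field, the double braiding acts on the $\nu$-isotypic part of $W(\lambda)\otimes W(\mu)$ by $q^{c_\nu-c_\lambda-c_\mu}$. We write $\mathcal W_z$ for the analogous category at $v=z\in\Qb^\times$.

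The category $\mathcal W_1$ is a form of $\Rep(G)$ with its usual symmetry. Put $N=2n\ell$ and $\zeta=e^{2\pi i/N}$, so that $q=e^{\pi i/\ell}$ when $v=\zeta$. Let $\mathcal T\subset\mathcal W_\zeta$ be the category of tilting modules. Its quotient $\mathcal C_0$ by the negligible morphisms is a form of $\Rep_k(G)$, and the quotient functor induces the usual map $R(G)\to V$ on Grothendieck rings. See \cite{AP,BK,Sa}, and \cite{We} for the C*-structure.

\begin{lemma}\label{lem:weyl}
The spectrum $\Ka(\mathcal W)$ is the free $\Ka(\mathcal O)$-module on the Weyl modules, and similarly for each $\mathcal W_z$. The map $\Ka(\mathcal T)\to\Ka(\mathcal W_\zeta)$ is an equivalence.
\end{lemma}

\begin{proof}
List the dominant weights in a sequence that refines the dominance order. Suppose that $M$ is filtered by Weyl modules whose highest weights come no later than $\lambda$. The natural map $W(\lambda)\otimes M_\lambda\to M$ is injective, and its cokernel is filtered by earlier Weyl modules. This follows by induction on the length of the filtration. Both the submodule and the cokernel are exact in $M$, so the first claim follows from Quillen's additivity theorem \cite{Q}.

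The subcategory $\mathcal T$ is closed under extensions and under cokernels of admissible monomorphisms, its exact sequences split, and each object of $\mathcal W_\zeta$ has a finite coresolution by objects of $\mathcal T$. The second claim thus follows from the resolution theorem \cite{Q}.
\end{proof}

Put $X=\Ka(\mathcal W)$, an $E_2$-algebra over $\Ka(\mathcal O)$. The unit $v$ gives a map of spectra $\Sigma\Z\to gl_1\Ka(\mathcal O)$, and hence an $E_\infty$-map $\Ka(\Qb)[B\Z]\to\Ka(\mathcal O)$. It is an equivalence by the fundamental theorem of $K$-theory \cite{Q}. So, for an $E_\infty$-algebra $D$ over $\Ka(\Qb)$, the space of algebra maps $\Ka(\mathcal O)\to D$ is the infinite loop space
$$
\mathcal P(D)=\Map(\Sigma\Z,gl_1D),\qquad \pi_j\mathcal P(D)=\pi_{j+1}D .
$$
For $e\in\mathcal P(D)$, let $X_e$ be the base change of $X$ along $e$. Then $e\mapsto X_e$ is a local system of $E_2$-$D$-algebras on $\mathcal P(D)$.

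Line bundles give an infinite loop map $z\mapsto e_z$ from the \emph{topological} group $\C^\times$ to $\mathcal P(KU)$. For $z\in\Qb^\times$, the map $e_z$ is the specialization at $v=z$. Transport along the arc $e^{2\pi is/N}$, $0\le s\le1$, together with Lemma \ref{lem:weyl} and (\ref{eq:algtop}), now defines a map of $E_2$-rings
$$
\phi\colon\ \bR\simeq X_{e_1}\simeq X_{e_\zeta}\simeq\Ka(\mathcal T)\otimes_{\Ka(\Qb)}KU\longrightarrow\bS .
$$
On $\pi_0$ it is the quotient map $R(G)\to V$.

\section{Explicit computations}\label{sec:computations}

Both $\bS_\C$ and $\bF_\C$ will be described in terms of the following maps. For $t\in T$, let
$$
g_t\colon\bR_T=KU[P]\longrightarrow\bL
$$
be the $E_2$-map determined, as in section \ref{sub:rings}, by the character $\mu\mapsto t^\mu$ and the quadratic form $\eta\,(\mu,\mu)/2\ell$. We use the same symbol for its $\bL$-linear extension to $\bL[P]$. We write $\res\colon\bR\to\bR_T$ for restriction.

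\subsection{The category $\Rep_k(G)$}

\begin{proposition}\label{prop:category}
For a suitable sign $\eta$, there is an equivalence of $E_2$-$\bL$-algebras $\bS_\C\simeq\prod_{t\in\Xi}\bL$ under which $\phi$ has the components $g_t\circ\res$.
\end{proposition}

We use this sign from now on. The proof rests on a coherent version of the fact that flat bundles have trivial Chern character.

\begin{lemma}\label{lem:flat}
The $E_\infty$-map $\Ka(\Qb)\to\bL$ factors through $\pi_0\Ka(\Qb)=\Z$.
\end{lemma}

\begin{proof}
View $A=\Ka(\Qb)\otimes\Q$ as a commutative differential graded algebra. By Borel's theorem \cite{Bo}, its homotopy in positive degrees is concentrated in odd degrees. The bar spectral sequence shows that $\Q\otimes_A\Q$ is even. The homotopy of $\Q\otimes_A\Q$ is freely generated by the suspended generators of a minimal model of $A$, so these generators are all odd. Any map from the minimal model to $\C[\beta^{\pm1}]$ kills them.
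\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:category}]
Fix a factorization as in the lemma.

\emph{Step 1: $\phi$ as a monodromy.} Let $D=\Ka(\Qb)_\C$. The homotopy groups of $\mathcal P(D)$ are rational. So the infinite loop map $z\mapsto e_z$ from the group of $N$'th roots of unity to $\mathcal P(D)$ has a unique null-homotopy. This gives a second path from $e_1$ to $e_\zeta$, and transport along it defines a second $E_2$-map $\phi^\flat\colon\bR_\C\to\bS_\C$.

By construction, $\phi^\flat$ is the base change of a map of $D$-algebras along $D\to\bL$, and $D\to\bL$ factors through $\C$. Over $\C$ the two algebras are discrete, by Lemma \ref{lem:weyl}. Thus $\phi^\flat$ is the base change to $\bL$ of the ring homomorphism $R(G)\otimes\C\to V\otimes\C$. We get an $E_\infty$-equivalence $\bR_\C\simeq R(G)\otimes\bL$ and an $E_2$-equivalence $\bS_\C\simeq\prod_{\Xi}\bL$, under which the components of $\phi^\flat$ are the $E_\infty$-maps $\mathrm{ev}_t$ given by evaluation at $t$.

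The two paths together form a loop $\gamma\in\pi_1\mathcal P(\bL)=\C\beta$. If $m$ denotes the monodromy of $X_e$ around $\gamma$, then $\phi_\C\simeq\phi^\flat\circ m$. Multiplication by $N$ turns the first path into the generator of $\pi_1\C^\times$ and the second into a trivial loop. Hence $\gamma=\pm\beta/N$.

\emph{Step 2: reduction to the torus.} Write $\C[B\Z]=\C\oplus\C\epsilon$, with $\epsilon$ in degree one, and let $Y=X\otimes_{\Ka(\Qb)}\C$. This is an $E_2$-algebra over $\C[B\Z]$, with $\pi_0Y=R(G)\otimes\C$, $\pi_1Y=\epsilon\,\pi_0Y$ and no other homotopy. For $e\in\mathcal P(\bL)$, the algebra $X_e$ is the base change of $Y$ along $e\colon\C[B\Z]\to\bL$.

Let $Y_T$ be the $E_2$-algebra of complex chains on the braided groupoid with objects $P$, automorphism groups $v^\Z$, trivial associator and braiding $v^{n(\mu,\nu)}$. Equivalently, $Y_T$ is the Thom spectrum over $\C[B\Z]$ (cf.\ \cite{AB}) of the $E_2$-map $b\colon P\to B^2\Z$ given by the quadratic form $n(\mu,\mu)$. It has $\pi_0Y_T=\C[P]$, $\pi_1Y_T=\epsilon\,\C[P]$ and no other homotopy.

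We claim that $\res$ lifts to a map $Y\to Y_T$ of $E_2$-algebras over $\C[B\Z]$. Consider the Browder bracket $\{\,,\}\colon\pi_0\times\pi_0\to\pi_1$. On the classes of two objects, it is the class of their double braiding. By the filtration in Lemma \ref{lem:weyl} and by (\ref{eq:casimir}), we have in $Y$ that
$$
\{\chi_\lambda,\chi_\mu\}=n\epsilon\sum_\nu m_{\lambda\mu}^\nu(c_\nu-c_\lambda-c_\mu)\chi_\nu=2n\epsilon\,(d\chi_\lambda,d\chi_\mu).
$$
In $Y_T$ we have $\{e^\mu,e^\nu\}=2n\epsilon\,(de^\mu,de^\nu)$. So $\res$ preserves brackets.

The homotopy of a free $E_2$-algebra over $\C$ is a free Gerstenhaber algebra \cite{Co}. Hence the free $E_2$-algebra over $\C[B\Z]$ on $x_1,\ldots,x_r$ has $\pi_0=R(G)\otimes\C$, and its $\pi_1$ is free over $\pi_0$ on $\epsilon$ and the brackets $\{x_i,x_j\}$ with $i\le j$. It follows that $Y$ is obtained from it by attaching $2$-cells along the classes $\{x_i,x_j\}-2n\epsilon\,(dx_i,dx_j)$ and then truncating above degree one. These classes vanish in $Y_T$, which proves the claim.

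The map $Y\to Y_T$ gives a map of local systems on $\mathcal P(\bL)$. At $e_1$ it is the base change of a map of discrete rings, so it is an $E_\infty$-map. It is therefore $\res$, because $\bR_\C$ is a free $E_\infty$-$\bL$-algebra. If $m_T$ is the monodromy around $\gamma$ for $Y_T$, we conclude that
$$
\mathrm{ev}_t\circ m\simeq\mathrm{ev}_t\circ m_T\circ\res .
$$

\emph{Step 3: the torus.} The base change of $Y_T$ along $e$ is the Thom spectrum of $Be\circ b\colon P\to BGL_1(\bL)$. View $\gamma$ as an infinite loop map $B^2\Z\to GL_1(\bL)$. Then $m_T$ multiplies the canonical map $P\to GL_1(\bL[P])$ by the $E_2$-map $\gamma\circ b$. This map factors through $K(\C,2)$, and its quadratic form is $\pm n(\mu,\mu)/N=\pm(\mu,\mu)/2\ell$. Taking $\eta$ to be this sign, we get that $\mathrm{ev}_t\circ m_T\simeq g_t$.
\end{proof}

\subsection{Twisted $K$-homology}

Let $\bR_t$ be the localization of $\bL[P]$ at the maximal ideal $\mathfrak m_t$ of $t$.

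\begin{proposition}\label{prop:twisted}
For $t\in\Xi$, we have $\bR_t\otimes_\bR\bF\simeq g_t^*\bL$ as $E_1$-$\bR_t$-algebras.
\end{proposition}

\begin{proof}
Since $t$ is regular, its fixed point set in $\Omega G$ is $\Omega T$. By Segal's localization theorem \cite{Se}, the $E_2$-map $\bR_t[\Lambda]\to\bR_t\otimes_\bR\bA$ is an equivalence. Hence
$$
\bR_t\otimes_\bR\bF\simeq\bR_t\otimes_{\bR_T}(\tau_T)_!KU,
$$
where $KU$ is an $E_1$-$KU[\Lambda]$-algebra via the augmentation.

The composite $g_t\circ\tau_T$ is induced by an $E_2$-map $\Lambda\to GL_1(\bL)$ that factors through (\ref{eq:units}). By (\ref{eq:tauT}), its character is $\lambda\mapsto t^{\pm\ell\lambda}=1$ and its quadratic form is
$$
\eta\,\frac{(\ell\lambda,\ell\lambda)}{2\ell}-\eta\,\frac{\ell\,(\lambda,\lambda)}{2}=0 .
$$
So $g_t\circ\tau_T$ factors through the augmentation as an $E_2$-map. This gives a map $KU\to\tau_T^*g_t^*\bL$ of $E_1$-$KU[\Lambda]$-algebras. By adjunction and localization, we get a map $\bR_t\otimes_\bR\bF\to g_t^*\bL$. The extension $R(G)\otimes\C\subset\C[P]$ is \'etale at $t$, so the source has homotopy ring $\C[\beta^{\pm1}]$ by Theorem \ref{thm:FHT}. The map is therefore an equivalence.
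\end{proof}

\section{Recovering twisted $K$-homology from the category}\label{sec:E1}

\begin{theorem}\label{thm:E1}
For every $G$ and $k$, there is an equivalence of $E_1$-$\bR$-algebras
$$
{}^\tau K^G(G)\simeq\phi^*K(\Rep_k(G)),
$$
and it is unique up to homotopy.
\end{theorem}

The previous section gives such an equivalence after tensoring with $\C$. We will build the integral map along the Postnikov tower of the target. The obstructions lie in the Hochschild cohomology of $V$ over $R(G)$, and to control these groups we must first understand $J$ locally.

\subsection{On the fusion ideal}

Complete intersection presentations of $V$ have appeared in special cases, cf.\ \cite{Ge,Do,PH}. The following local statement suffices for us, and we prove it for all $G$ and $k$.

\begin{lemma}\label{lem:regular}
The ideal $J$ is locally generated by a regular sequence, and $J/J^2$ is a free $V$-module of rank $r$.
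\end{lemma}

\begin{proof}
We first compute $E=\End_\bR(\bF)$. The $\bA$-module $\tau^*\bF$ is a module over the algebra $\varepsilon^*\bR$, via the unit $\varepsilon^*\bR\to\tau^*\tau_!\varepsilon^*\bR$. Hence it is obtained by applying $\varepsilon^*$ to its underlying $\bR$-module, that is, $\tau^*\bF\simeq\varepsilon^*\bF$. Using Remark \ref{rem:model}, we get the Thom isomorphism
$$
E=\Hom_\bA(\varepsilon^*\bR,\tau^*\bF)\simeq\Hom_\bA(\varepsilon^*\bR,\varepsilon^*\bF)=\Hom_\bR(K^G(G),\bF).
$$
Under it, the ring map $\tau_!\colon\End_\bA(\varepsilon^*\bR)\to E$ is composition with the unit $\bR\to\bF$. The homotopy ring of $\End_\bA(\varepsilon^*\bR)$ is $K_G^*(G)$ with the cup product. By Brylinski--Zhang \cite{BZ}, this is an exterior algebra over $\pi_*\bR$ on $r$ odd generators. As $G$ is a finite $G$-complex, $K^G(G)$ is then a finite free $\bR$-module. So $\pi_*E$ is an exterior algebra over $\pi_*\bF$ on $r$ odd generators.

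We next use the double centralizer argument of Dwyer--Greenlees \cite{DG}. The module $\bF$ is perfect because $R(G)$ is regular. Thick subcategories of perfect $\bR$-modules are classified by their supports (Theorem 2.13 of \cite{Ma}). Hence the dual $\bF^\vee$ generates the same thick subcategory as a Koszul module on generators of $J$, and it is a compact generator of the $J$-power torsion modules. The functor $\Hom_\bR(\bF^\vee,-)$ identifies these with $E$-modules, and it sends the local cohomology $\Gamma_J\bR$ to $\bF$. Thus $\End_E(\bF)=\End_\bR(\Gamma_J\bR)$ is the completion $\bR^\wedge_J$.

Consider the multiplicative spectral sequence (cf.\ section IV.4 of \cite{EKMM})
$$
\mathrm{Ext}^*_{\pi_*E}(\pi_*\bF,\pi_*\bF)\Longrightarrow\pi_*\bR^\wedge_J .
$$
The exterior generators act trivially on $\pi_*\bF$ by parity. So the left hand side is a polynomial ring over $\pi_*\bF$ on $r$ generators of filtration one and even total degree, and the spectral sequence collapses. Therefore $R(G)^\wedge_J$ has a complete multiplicative filtration with associated graded ring $V[y_1,\ldots,y_r]$. Lifts of the $y_i$ generate the kernel of $R(G)^\wedge_J\to V$, so $J/J^2$ is generated by $r$ elements. Since $V$ is finite and free over $\Z$, every minimal prime of $J$ has height $r$. As $R(G)$ is Cohen--Macaulay, the lemma follows.
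\end{proof}

Put $\mathcal N=\Hom_V(J/J^2,V)$. By the lemma, the homotopy ring of the derived tensor product $V\otimes_{R(G)}V$ is the exterior algebra on $J/J^2$, placed in degree one. So the derived Hochschild cohomology with coefficients in a $V$-module $M$ is
\begin{equation}\label{eq:HH}
\HH^{2j}(V/R(G);M)=\Sym_V^j\mathcal N\otimes_VM,\qquad\HH^{2j+1}(V/R(G);M)=0 .
\end{equation}
For $M=V$, this is an isomorphism of rings.

\subsection{Conclusion of the proof of Theorem \ref{thm:E1}}

By Proposition \ref{prop:category}, $\phi^*\bS_\C\simeq\prod_{t}\res^*g_t^*\bL$. Proposition \ref{prop:twisted} thus gives a map of $E_1$-$\bR$-algebras $\psi_\C\colon\bF\to\phi^*\bS_\C$.

Let $\mathbf r$, $\mathbf f$ and $\mathbf s$ be the connective covers of $\bR$, $\bF$ and $\phi^*\bS$. Since $\bF=\bR\otimes_{\mathbf r}\mathbf f$, maps $\bF\to\phi^*\bS$ are the same as maps of $E_1$-$\mathbf r$-algebras $\mathbf f\to\mathbf s$. Let $\mathbf s_j$ be the truncation of $\mathbf s$ in degrees at most $2j$. There is a unique map $\mathbf f\to\mathbf s_0=V$. For $j\ge1$, the map $\mathbf s_j\to\mathbf s_{j-1}$ is a square-zero extension by $\Sigma^{2j}M$, where $M=\pi_{2j}\mathbf s\cong V$. This description is natural in $\mathbf s$ (cf.\ section 7.4.1 of \cite{HA}).

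We have $R(G)\otimes_{\mathbf r}\mathbf f=\mathbf f/\beta=V$. So the derivations of $\mathbf f$ over $\mathbf r$ with values in a shift of $M$ are those of $V$ over $R(G)$. Consequently, the obstruction to lifting a map $\mathbf f\to\mathbf s_{j-1}$ to $\mathbf s_j$ lies in $\HH^{2j+2}(V/R(G);M)$. When it vanishes, the homotopy classes of lifts form a torsor under $\HH^{2j+1}(V/R(G);M)$, which is zero by (\ref{eq:HH}). Thus there is at most one homotopy class of maps $\mathbf f\to\mathbf s_j$ for each $j$. The same is true for maps $\mathbf f\to(\mathbf s_j)_\C$.

Suppose that a map $\mathbf f\to\mathbf s_{j-1}$ has been constructed. Its composite with $\mathbf s_{j-1}\to(\mathbf s_{j-1})_\C$ must be the truncation of $\psi_\C$, which does lift. So the obstruction lies in the kernel of
$$
\Sym_V^{j+1}\mathcal N\longrightarrow\Sym_V^{j+1}\mathcal N\otimes\C .
$$
This kernel is zero, since $\mathcal N$ is free over $V$ and $V$ is torsion-free. We obtain a compatible system of maps, and hence a map $\psi\colon\mathbf f\to\mathbf s$. The spaces of lifts have no odd homotopy groups, by (\ref{eq:HH}), so there is no $\lim^1$ term and $\psi$ is unique.

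Finally, $\psi$ induces a map of $\pi_*\bR$-algebras from $V[\beta^{\pm1}]$ to itself. It is therefore an equivalence.\qed

\begin{corollary}\label{cor:H}
For every closed subgroup $H\subset G$, there is an equivalence of $E_1$-$\bR_H$-algebras ${}^\tau K^H(G)\simeq\bR_H\otimes_\bR K(\Rep_k(G))$. In particular, the non-equivariant twisted group ring ${}^\tau KU[G]$ is $KU\otimes_\bR K(\Rep_k(G))$.
\end{corollary}

\section{Recovering the $E_2$-structure from twisted $K$-homology}\label{sec:E2}

For $j\ge2$, an \emph{$E_j$-refinement} of the Pontryagin product is a map of $E_j$-$KU$-algebras $\phi'\colon\bR\to\bS'$ such that $\phi'^*\bS'\simeq\bF$ as $E_1$-$\bR$-algebras. Theorem \ref{thm:E1} says that $\phi$ is an $E_2$-refinement.

\begin{theorem}\label{thm:E2}
For every $E_2$-refinement $\phi'\colon\bR\to\bS'$, there is an equivalence of $E_2$-rings $\theta\colon\bS'\to K(\Rep_k(G))$ such that $\theta\circ\phi'\simeq\phi$ as $E_2$-maps. There is no $E_3$-refinement.
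\end{theorem}

The idea is that every refinement maps to the centre $\bZ=Z_\bR(\bF)$, which depends only on $\bF$. We will show that $\bZ$ is a completion of $\bR\otimes_{KU}\bS$. This allows us to map $\bZ$ back to $\bS$ near each maximal ideal of $V$, and then to glue.

\subsection{On the centre}\label{sub:centre}

The spectrum $\bZ$ consists of the maps of $\mathbf f$-bimodules $\mathbf f\to\bF$ over $\mathbf r$. The Whitehead tower of the target gives a multiplicative spectral sequence that starts from $\HH^*(V/R(G);V)[\beta^{\pm1}]$. It collapses by (\ref{eq:HH}). So $\bZ$ is even, and $\pi_0\bZ$ has a complete filtration with
\begin{equation}\label{eq:gr}
\gr\,\pi_0\bZ=\Sym_V\mathcal N .
\end{equation}

Let $\phi'\colon\bR\to\bS'$ be an $E_2$-refinement. The category of $\bF$-modules is $\Mod(\bS')$, on which $\Mod(\bR)$ acts from the left through $\phi'_!$. This action commutes with the right action of $\Mod(\bS')$ on itself. So we have a monoidal functor from $\Mod(\bS')$ to $\bF$-bimodules in $\Mod(\bR)$. On endomorphisms of the units, it gives an $E_2$-map
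$$
i'\colon\bS'\longrightarrow\bZ,
$$
and $\pi_0i'$ is a ring section of $\pi_0\bZ\to V$. \emph{There is only one such section}, because $V\otimes\Q$ is \'etale over $\Q$ and the groups in (\ref{eq:gr}) are torsion-free.

Write $i$ for the map that belongs to $\phi$. For $x\in R(G)$ with image $\bar x\in V$, the element $x-i(\bar x)$ has filtration at least one. Its class in $\gr^1\pi_0\bZ=\mathcal N$ is a derivation in $x$. We obtain a $V$-linear map
$$
\delta\colon\Omega^1_{R(G)}\otimes_{R(G)}V\longrightarrow\mathcal N,\qquad\delta(dx)=[x-i(\bar x)],
$$
which depends only on the $E_1$-$\bR$-algebra $\bF$.

\begin{lemma}\label{lem:delta}
For $x\in R(G)$, $f\in J$ and $t\in\Xi$, we have
$$
\langle\delta(dx),f\rangle(t)=\pm\frac{\eta}{\ell}\,(dx,df)(t),
$$
where the sign is universal.
\end{lemma}

\begin{proof}
Let $\bZ_t=Z_{\bR_t}(g_t^*\bL)=Z_{\bL[P]}(g_t^*\bL)$. By Proposition \ref{prop:twisted}, base change gives a map of filtered $R(G)$-algebras $\pi_0\bZ\to\pi_0\bZ_t$. On $\gr^1$ it is
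$$
\mathcal N\longrightarrow\mathcal N\otimes_V\C=(\mathfrak m_t/\mathfrak m_t^2)^*=\Hom(P,\C),
$$
where $\mathfrak m_t/\mathfrak m_t^2$ is identified with $P\otimes\C$ by $f\mapsto df(t)$. It sends $i(\bar x)$ to the scalar $x(t)$, again because $V\otimes\Q$ is \'etale. So it suffices to show that $t^{-\mu}e^\mu-1$ has the class $\pm\frac\eta\ell(\mu,-)$ in $\gr^1\pi_0\bZ_t$. This is a statement about $g_t$ alone. After rescaling each $e^\mu$ by $t^\mu$, we may assume that $t=1$.

An $\bL[P]$-linear category is the same as a local system of $\bL$-linear categories on $B^2P$. The category of $g_1^*\bL$-modules is the local system with fibre $\Mod(\bL)$ that is classified by
$$
B^2P\xrightarrow{\ \eta(\mu,\mu)/2\ell\ }K(\C,4)\longrightarrow B^2GL_1(\bL).
$$
Each fibre has centre $\bL$, so $\bZ_1$ is the algebra of $\bL$-valued cochains on $B^2P$. The same description holds over $\C[\beta]$ and over $\C$. Hence our filtration is the one by cohomological degree, and $\gr^1=H^2(B^2P;\C)=\Hom(P,\C)$.

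The unit $e^\mu$ acts on the identity functor through the $2$-sphere of translations $S^2\times B^2P\to B^2P$ defined by $\mu$. It is therefore the map $B^2P\to K(\C,2)\to GL_1(\bL)$ obtained by pulling back the above class to $S^2\times B^2P$ and integrating over $S^2$. This operation takes a quadratic form to its polarization at $\mu$, which is $\frac\eta\ell(\mu,-)$.
\end{proof}

\begin{proposition}\label{prop:nondeg}
The map $\delta$ is an isomorphism.
\end{proposition}

\begin{proof}
Let $f_1,\ldots,f_r\in J$ represent a basis of $J/J^2$, and let $\mathrm{Jac}=\det(\partial f_a/\partial x_b)\in V$. By (\ref{eq:verlinde}), the trace of $V$ over $\Z$ is $x\mapsto e_0(hx)$, where $h\in V$ has the values
$$
h(t)=\ell^r\,[P:\Lambda]\,|\Delta(t)|^{-2}.
$$
Thus $h$ generates the different of $V$. For a finite flat local complete intersection, Tate's theorem (cf.\ the appendix to \cite{MR}) states that the different is generated by the Jacobian. By Lemma \ref{lem:regular}, it follows that $\mathrm{Jac}=uh$ for a unit $u\in V$.

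The matrix that expresses $dx_1,\ldots,dx_r$ in terms of the fundamental weights has determinant $\Delta$ (cf.\ section 8 of \cite{St}), and the Gram determinant of $P$ is $[P:\Lambda]^{-1}$. So $\det\big((dx_a,dx_b)\big)=\Delta^2/[P:\Lambda]$. Lemma \ref{lem:delta} and the chain rule now give
$$
\det\big(\langle\delta(dx_a),f_b\rangle\big)(t)=\pm\frac{\Delta(t)^2}{\ell^r\,[P:\Lambda]}\,\mathrm{Jac}(t)=\pm u(t)
$$
for all $t\in\Xi$. Hence the square of this determinant is $u^2$, which is a unit.
\end{proof}

\begin{example}
For $G=\mathrm{SU}(2)$, we have $x=z+z^{-1}$, and $J$ is generated by $f=(z^\ell-z^{-\ell})/(z-z^{-1})$. On $\Xi$ one finds that $(dx,df)/\ell=z^\ell=-\chi_k$. So $\delta$ is, up to sign, multiplication by the non-trivial invertible object of $\Rep_k(\mathrm{SU}(2))$.
\end{example}

Since $\bZ$ is an $E_2$-$\bR$-algebra, $i$ extends to a map of $E_2$-$\bR$-algebras $\bR\otimes_{KU}\bS\to\bZ$. Let $\mathfrak d$ be the kernel of the multiplication $R(G)\otimes V\to V$. We use completions of $E_2$-rings at finitely generated ideals, as in section 7.3 of \cite{SAG}. They are again $E_2$-rings, functorially.

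\begin{corollary}\label{cor:centre}
The map $\bR\otimes_{KU}\bS\to\bZ$ exhibits $\bZ$ as the completion at $\mathfrak d$.
\end{corollary}

\begin{proof}
The ideal $\mathfrak d$ is generated by the regular sequence $x_a\otimes1-1\otimes\bar x_a$. The map from the associated graded ring of the $\mathfrak d$-adic filtration to (\ref{eq:gr}) is $\Sym(\delta)$, which is an isomorphism.
\end{proof}

\subsection{On $E_2$-maps out of $\bR$}

\begin{lemma}\label{lem:E2maps}
Let $D$ be an even $E_2$-$KU$-algebra. Every ring homomorphism $R(G)\to\pi_0D$ lifts to an $E_2$-map $\bR\to D$. If $\pi_0D$ is torsion-free, then two $E_2$-maps $\bR\to D$ that become homotopic in $D_\C$ are homotopic.
\end{lemma}

\begin{proof}
Pass to connective covers, which are algebras over $ku$. Let $\mathcal M_j$ be the space of $E_2$-maps from $\mathbf r$ to the truncation of the target in degrees at most $2j$, and put $M=\pi_{2j}D$. Since $\Z\otimes_{ku}\mathbf r=R(G)$, the lifting problem for $\mathcal M_j\to\mathcal M_{j-1}$ is governed by the spectrum $\mathrm{Der}$ of $E_2$-derivations of $R(G)$ over $\Z$ with values in $M$. By \cite{Fr} (see also section 7.3.5 of \cite{HA}), there is a fibre sequence
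$$
\Sigma^{-2}\mathrm{Der}\longrightarrow\Hom_{\HH_*(R(G)/\Z)}(R(G),M)\longrightarrow M .
$$
The Hochschild homology of $R(G)$ is exterior on $r$ generators of degree one. Hence $\pi_{-2m}\mathrm{Der}=\Sym^{m+1}(\Z^r)\otimes M$ for $m\ge0$, and all other homotopy groups vanish.

So the obstructions, which lie in $\pi_{-2j-1}\mathrm{Der}$, vanish. By induction, $\mathcal M_j$ has no odd homotopy groups, and the fibres of $\pi_0\mathcal M_j\to\pi_0\mathcal M_{j-1}$ are torsors under $\Sym^{j+1}(\Z^r)\otimes M$. If $M$ is torsion-free, this group injects into its complexification. Both claims follow on passing to the limit, where there is no $\lim^1$ term.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm:E2}}

Let $\mathfrak m$ be a maximal ideal of $V$, with residue field $\kappa$ of characteristic $p$. Let $\Z_\kappa$ be the unramified extension of $\Z_p$ with residue field $\kappa$, and let $KU_\kappa$ be the corresponding \'etale extension of $p$-adic $K$-theory. Let $\bS_{\mathfrak m}$ be the completion of $KU_\kappa\otimes_{KU}\bS$ at the kernel of $\Z_\kappa\otimes V\to\kappa$. It is even, and $\bS\to\bS_{\mathfrak m}$ induces the completion $V\to V^\wedge_{\mathfrak m}$ on $\pi_0$.

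By Lemma \ref{lem:E2maps}, there is an $E_2$-map $\bR\to KU_\kappa$ that lifts $R(G)\to\kappa$. It induces an $E_2$-map $\bR\otimes_{KU}\bS\to\bS_{\mathfrak m}$, which sends $\mathfrak d$ into the maximal ideal. By Corollary \ref{cor:centre}, this map factors through an $E_2$-map $p_{\mathfrak m}\colon\bZ\to\bS_{\mathfrak m}$. Since $\pi_0i'=\pi_0i$, the composite $p_{\mathfrak m}\circ i'$ induces $V\to V^\wedge_{\mathfrak m}$ on $\pi_0$. Together, these composites give an $E_2$-map $\bS'\to\hat\bS=\prod_{\mathfrak m}\bS_{\mathfrak m}$.

We have $\pi_0\hat\bS=V\otimes\hat\Z$, so $\bS$ is the pullback of $\bS\otimes\Q\to\hat\bS\otimes\Q\leftarrow\hat\bS$. The algebra $\bS'\otimes\Q$ is \'etale over $KU\otimes\Q$. Hence $E_2$-maps from $\bS'$ to a rational $KU$-algebra are the same as ring homomorphisms on $\pi_0$ (cf.\ section 7.5 of \cite{HA}). The identity of $V$ thus gives a map $\bS'\to\bS\otimes\Q$ that is compatible with $\bS'\to\hat\bS$. We get an $E_2$-map $\theta\colon\bS'\to\bS$ that induces the identity of $V$, and so is an equivalence.

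To see that $\theta\circ\phi'\simeq\phi$, it suffices by Lemma \ref{lem:E2maps} to compare their components $\alpha',\alpha\colon\bR_\C\to\bL$ at each $t\in\Xi$. The $E_1$-$\bR_\C$-algebras $\alpha^*\bL$ and $\alpha'^*\bL$ are equivalent, as both are the factor of $\bF_\C$ at $t$. But $\alpha$ can be recovered from $\alpha^*\bL$. Indeed, the action of $\Mod(\bR_\C)$ on the category of $\alpha^*\bL$-modules is a monoidal functor to the $\bL$-linear endofunctors of that category. These are canonically $\Mod(\bL)$, and the functor is $\alpha_!$. Hence $\alpha'\simeq\alpha$.

Finally, an $E_3$-refinement would make $\bF$ an $E_2$-algebra in $\Mod(\bR)$. The construction of section \ref{sub:centre} would then give an $R(G)$-linear ring section of $\pi_0\bZ\to V$. This would force $\delta=0$, contrary to Proposition \ref{prop:nondeg}.\qed

\subsection{Consequences}

The completed Verlinde ring is known to be the twisted $K$-theory of the free loop space of $BG$ (cf.\ \cite{KWL}). The next result identifies the $E_2$-structure coming from the braiding with the one on Hochschild cochains.

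\begin{corollary}
The completion of $K(\Rep_k(G))$ at the augmentation ideal of $R(G)$ is equivalent, as an $E_2$-ring, to the centre $Z_{KU}({}^\tau KU[G])$.
\end{corollary}

\begin{proof}
Since $KU$ is a perfect $\bR$-module, base change along $\bR\to KU$ commutes with centres and with completions. Apply it to Corollary \ref{cor:centre}. The image of $\mathfrak d$ in $V$ is the image of the augmentation ideal.
\end{proof}

The map $d\colon J/J^2\to\Omega^1_{R(G)}\otimes_{R(G)}V$ is a rational isomorphism. So $\delta$ defines a pairing $[x,y]=\langle\delta(dx),d^{-1}(dy)\rangle\in V\otimes\Q$ on $R(G)$, which is an invariant of $\bF$. Let $h_\lambda=c_\lambda/2\ell$ be the conformal weights and $N_{\lambda\mu}^\nu$ the fusion rules.

\begin{corollary}
For simple objects $\lambda$ and $\mu$ of $\Rep_k(G)$, we have, up to an overall sign,
$$
[\chi_\lambda,\chi_\mu]\equiv\sum_\nu N_{\lambda\mu}^\nu\,(h_\nu-h_\lambda-h_\mu)\,\chi_\nu\pmod V .
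$$
Thus $\bF$ determines the determinant of the double braiding on each space $\Hom(\nu,\lambda\otimes\mu)$.
\end{corollary}

\begin{proof}
Lemma \ref{lem:delta} and (\ref{eq:casimir}) give this formula with $m_{\lambda\mu}^\nu$ in place of $N_{\lambda\mu}^\nu$. In $V$, each $\chi_\nu$ is either zero or equal to $\pm\chi_{\nu'}$, where $\nu'$ is a simple object in the shifted orbit of $\nu$ under the affine Weyl group at level $\ell$. In the second case, $h_\nu\equiv h_{\nu'}\pmod\Z$.
\end{proof}

These are the determinants that occur in Vafa's proof of the rationality of conformal weights \cite{Va}.

\begin{remark}\label{rem:sign}
Proposition \ref{prop:twisted} and the computation of $\bZ_t$ in Lemma \ref{lem:delta} hold for both values of $\eta$, and the outcome changes sign with $\eta$. So the two twists at level $\pm\ell$ give inequivalent $E_1$-$\bR$-algebras with the same homotopy ring. Theorem \ref{thm:E1} holds for exactly one of them.
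\end{remark}

\section{Concluding remarks}\label{sec:conclusion}

We have shown that the braiding of $\Rep_k(G)$ and the multiplication of $G$ produce the same $E_2$-ring. The ribbon twist adds a circle action to $\bS$, and the modular functor adds operations for surfaces of every genus \cite{KL}. On the topological side, operations for families of surfaces are discussed in \cite{FHT3}. We have not compared these further structures, so the full question of Kriz and Lai remains open. Our proof suggests checking whether the additional obstructions are also torsion-free.

We have also not reconstructed the category from the spectrum. A tensor product on geometric cycles for ${}^\tau K^G(G)$ that recovers $\Rep_k(G)$ itself, in the spirit of \cite{AE}, would be a stronger result. Theorem \ref{thm:E2} shows that any braided construction of this kind that gives an $E_2$-refinement must have the correct $K$-theory.

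Finally, Evans and Pennig \cite{EP} expect certain higher twists to be related to fusion categories. For those twists, we expect the quadratic form in (\ref{eq:tauT}) to acquire terms of higher degree. On the categorical side, Lemma \ref{lem:flat} ruled out such terms. It would be interesting to know whether this yields an obstruction to realizing the higher twisted theories by braided fusion categories.

\end{document}
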